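\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\lt}{\underline\theta}

\title{\bf The Coase conjecture for committees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agenda-setter who cannot commit makes proposals to a committee until one passes. Voters have finitely many persistent private types, drawn from any joint distribution with full support, and all votes are recorded. I prove that the Coase conjecture holds when votes are taken by roll call. Under unanimity, every perfect Bayesian equilibrium is within $O(1-\delta)$ of immediate agreement on the lowest reservation policy. The same is true under every voting rule if voters share a most skeptical type and a decisive ``no'' is not read as good news. Neither stationarity nor skimming is assumed. The conclusion fails when votes are simultaneous, and it can fail under majority rule when voters do not share a most skeptical type.
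\end{abstract}

\section{Introduction}

A school board whose budget is voted down can return with a smaller one. So can a government whose bill is defeated, or a supplier whose offer is refused by a purchasing committee. In each case the proposer does not know how much the voters would accept, sees who voted against her, and cannot promise that the current offer is her last.

With a single responder, the consequence is well known. If gains from agreement are common knowledge and offers are frequent, the proposer concedes almost at once the terms that the most reluctant responder would accept. This was conjectured by \citet{Coase} and proved by \citet{FLT} and \citet{GSW}.

Does the same happen to a proposer who faces a committee? There are good reasons for doubt. A voter cannot usually block a proposal alone. His vote is a signal even when it is not pivotal. If types are correlated, his report can be checked against those of his colleagues. \citet{Evdokimov} studies this question in a model with two states, simultaneous votes, and signals that are redrawn every period. He finds that when two or more votes are needed and equally precise signals become perfect, the agenda-setter can attain her complete information payoff, and he attributes this to the collective nature of the veto. \citet{AKK} cover committees when the proposer learns only whether her proposal passed, and \citet{Chen} allows her to learn from the votes but gives her two periods. These papers leave open the case in which private information persists, votes are observed, and the horizon is infinite.

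This paper studies that case, with voters called one at a time. I assume that every voter prefers lower proposals, since single-peaked preferences can defeat the conjecture even with one voter.

\paragraph{Results}
Theorem \ref{thm:main} shows that the Coase conjecture holds for committees. Let $L$ be the lowest reservation policy, and call a type with that reservation policy a skeptic. The agenda-setter's gain relative to immediate agreement on $L$, the loss from delay, and the loss of every type of voter are all at most a constant times $1-\delta$. This holds in two cases.

In the first, some voter who has a veto may be a skeptic. This is automatic under unanimity with private values. The result then applies to every perfect Bayesian equilibrium, with no refinement. In the second, every voter may be a skeptic, however unlikely that is, and the voting rule is arbitrary. The result then applies to every equilibrium in which refusing to cast the decisive vote does not make a voter look less skeptical. In both cases the number of voters, the order of the roll call and the full-support prior are arbitrary, and strategies may depend on the whole history. Theorem \ref{thm:exist} shows that equilibria always exist, and that with independent values and linear utility some equilibrium satisfies the additional condition.

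Two further results mark the boundary. If the same committee votes simultaneously and at least two votes are needed, the agenda-setter can approximate her payoff from a take-it-or-leave-it offer (Proposition \ref{prop:sim}). If nobody has a veto and voters do not share a skeptical type, she can obtain more than the median voter's reservation policy under a roll call, even with complete information (Proposition \ref{prop:het}).

\paragraph{Contributions}
To my knowledge, this is the first proof of the Coase conjecture for nonstationary equilibria of a game in which several privately informed voters cast observable votes. It shows that collective veto power and correlated information do not by themselves let an agenda-setter screen. The way in which votes are taken matters.

The proof is also new to this literature. Equilibria cannot be computed backward, because beliefs are multidimensional and can move up and down for an unlimited time. I instead construct a function of beliefs and continuation payoffs that obeys a maximum principle at every vote. The method draws on the theory of bi-martingales \citep{AH86} and on the special functions of \citet{Burkholder}.

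\section{Main ideas}\label{sec:ideas}

For this section, let the policy be a price $p$. The agenda-setter receives $p$, voter $i$ receives $v_i-p$, and the lowest possible value of each voter is $L>0$.

\subsection{What survives of the classical argument}

With one buyer, each rejection truncates the belief from above, and the game can be solved backward from the point at which only the lowest type remains. In a committee, a voter can vote for a proposal that fails, and votes cast after a proposal is doomed are cheap talk. Beliefs need not fall, and the continuation can depend on who voted how.

Two facts survive. First, a price below $L$ always passes. The agenda-setter therefore tolerates delay only if she is paid for it, so expected delay is at most a multiple of the expected excess $e$ of the price over $L$. Second, types can imitate one another. Together these imply that each voter's expected loss, relative to paying $L$ at once, lies between $e$ and a fixed multiple of $e$.

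It remains to show that $e$ is small. Let $\ell$ be the probability that all voters have value $L$. I prove a bound of the form
\[
 e\le C(1-\delta)\,\ell^{-k}.
\]
The difficulty is that the right-hand side is convex in $\ell$. A vote splits the belief into two posteriors, and $e$ is the average of its values at these posteriors. The bound can thus hold after each vote and fail before it. If all splits were possible, only the concave envelope of the bound would be preserved, and that envelope does not vanish as $\delta\to1$.

\subsection{One voter at a time}

A roll call rules out most splits. A type who uses both votes is indifferent between them, so the loss of the voter who is called is about the same in both branches. Hence $e$ can differ across the branches only if the ratio of his loss to $e$ differs, or if the belief differs. These ratios and beliefs are confined to a bounded set, so they cannot fluctuate for free indefinitely.

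To use this, I multiply $e\ell^k$ by a factor that is strongly convex in the ratios and the belief. The factor is bounded above and below, and its convexity offsets the gain from splitting. The resulting \emph{potential} is never larger before a vote than it is after one of the two possible votes. Each period of delay contracts the potential by $\delta$, up to a term of order $(1-\delta)^2$. Its supremum over all histories is therefore of order $1-\delta$.

\subsection{The fear of being outvoted}

This argument needs a bound at the moment a proposal passes. If a skeptic has a veto, the bound is immediate, since he blocks every price above $L$. Under majority rule, however, a skeptic may vote for a price above his value because he fears being outvoted at a higher price later.

The potential is designed to handle this. At passage it equals the excess price times a function of the belief. Elsewhere it is at least the skeptic's expected loss times the same function. A skeptic who casts the decisive vote thus reveals that the potential would have been at least as large had he refused. This comparison is where I need a condition on how a refusal is interpreted.

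\section{The model}\label{sec:model}

There is an agenda-setter $A$ and a set of voters $\N=\{1,\dots,N\}$. A voting rule is a family of winning coalitions that contains $\N$, excludes the empty set, and is closed under supersets. A voter has a \emph{veto} if he belongs to every winning coalition.

In each period $t=0,1,\dots$, the agenda-setter proposes a policy $p\in[\underline p,\bar p]$, to which she may attach a payoff-irrelevant public message in $[0,1]$.\footnote{Messages are used only to prove existence. An equilibrium of the game without messages extends to one in which they are ignored, so Theorem \ref{thm:main} covers that game too.} Voters are then called in the order $1,\dots,N$, and each publicly votes yes or no. The proposal passes, and the game ends, as soon as those who have voted yes form a winning coalition. If it has not passed after all $N$ votes, the next period begins.

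\paragraph{Types and payoffs}
Voter $i$ privately knows his type $\theta_i$, which lies in a finite set $\Theta_i$ and never changes. The prior $\mu^0$ has full support on $\Theta=\prod_i\Theta_i$. If $p$ passes in period $t$, payoffs are $\delta^tu_A(p)$ and $\delta^tu_i(p,\theta)$, where $\delta\in(0,1)$. Permanent disagreement yields zero. Utilities are continuously differentiable in $p$, with $u_A'>0>u_i'$.

Gains from agreement are common knowledge: there is a policy $L\in(\underline p,\bar p]$ with $u_A(L)>0$ and $u_i(L,\theta)\ge0$ for all $i$ and $\theta$. Fix a function $\underline u$ with $\underline u(L)=0$. A type $\theta_i$ is a \emph{skeptic} if $u_i(\cdot,\theta_i,\theta_{-i})=\underline u$ for every $\theta_{-i}$. I consider two conditions.
\begin{itemize}
 \item[(V)] Some voter who has a veto has a skeptical type.
 \item[(S)] Every voter has a skeptical type.
\end{itemize}
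Fix a profile $\lt\in\Theta$. Under (S), choose each $\lt_i$ to be a skeptic. Under (V), choose $\lt_i$ to be a skeptic for the voter with the veto, and choose the other coordinates arbitrarily.

The leading example is the \emph{price model}, in which $\underline p=0$, $u_A(p)=p$, types are values $v_i\in(0,\bar p]$, and $u_i=v_i-p$. Condition (S) then says that all voters have the same lowest possible value. The model also covers quadratic voters, $u_i=p(y_i-p)$, provided that all feasible proposals exceed all ideal points $y_i/2$. Values may be interdependent. For example, types may be noisy signals of a common state in which a low signal is conclusive.

\paragraph{Strategies and beliefs}
Strategies are measurable and may depend on the entire public history. Write $\sigma_i(\cdot\mid\theta_i,h)$ for the distribution of voter $i$'s vote. Each public history $h$ carries a likelihood vector $\xi_i(\cdot\mid h)\in\Delta(\Theta_i)$ for each voter, initially uniform. The public belief and the belief of type $\theta_i$ are
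\[
 \mu_h(\theta)\propto\mu^0(\theta)\prod_j\xi_j(\theta_j\mid h),\qquad
 \mu_h(\theta_{-i}\mid\theta_i)\propto\mu^0(\theta)\prod_{j\ne i}\xi_j(\theta_j\mid h).
\]
The vector $\xi_i$ changes only when $i$ votes. It is then multiplied by each type's probability of casting the observed vote and renormalized. If this product is identically zero, the new vector is arbitrary.

\paragraph{Equilibrium concept}
An \emph{equilibrium} consists of strategies and beliefs of this form such that, after every history, the continuation strategy of the agenda-setter and of every type of every voter is optimal. This is perfect Bayesian equilibrium in the spirit of \citet{FT}: players do not signal what they do not know.

An equilibrium is \emph{monotone} if, at every history $h$ at which a yes from the voter $m$ who is called would pass the proposal,
\begin{equation}\label{eq:mono}
 \xi_m(\theta_m\mid h,\mathrm{no})\,\xi_m(\lt_m\mid h)\le\xi_m(\lt_m\mid h,\mathrm{no})\,\xi_m(\theta_m\mid h)\qquad\text{for all }\theta_m.
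\end{equation}
In words, a refusal to cast the decisive vote does not raise the odds of any type against the skeptic. No other vote is restricted. Condition \eqref{eq:mono} holds if the skeptic is the type least likely to vote yes and beliefs are unchanged after unexpected votes. \citet{Evdokimov} imposes both of these restrictions at every vote.

\paragraph{Coase conjecture}
Let $T$ be the period of passage, with $\delta^\infty=0$, and let $p_T$ be the policy that passes. The Coase conjecture states that as $\delta\to1$ the outcome converges to immediate agreement on $L$, so that $\E[\delta^T]\to1$ and the agenda-setter's payoff $V_A$ converges to $u_A(L)$.

\subsection{Benchmark: take-it-or-leave-it offer}

In the price model, suppose that $q$ votes are needed and let $v_{(q)}$ be the $q$-th highest value. An agenda-setter who can make only one offer to sincere voters obtains
\[
 V^T_A=\max_p\ p\Pr(v_{(q)}\ge p)\ \ge\ L.
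\]

\section{Main results}\label{sec:main}

\begin{theo}\label{thm:main}
Fix the utility functions and the prior. There is a constant $C$ with the following property. Take any $\delta\in(0,1)$ and any voting rule. Consider any equilibrium if \textup{(V)} holds, or any monotone equilibrium if \textup{(S)} holds. Then
\begin{gather*}
 u_A(L)\le V_A\le u_A(L)+C(1-\delta),\\
 \E\big[1-\delta^T\big]\le C(1-\delta),\qquad \E\big[\delta^T|p_T-L|\big]\le C(1-\delta),
\end{gather*}
and every type $\theta_i$ obtains at least $\E[u_i(L,\theta)\mid\theta_i]-C(1-\delta)$.
\end{theo}

The proof is in Appendices \ref{app:prelim} and \ref{app:main}. The bound on delay says that the expected discounted number of failed proposals stays bounded as $\delta\to1$.

Under unanimity every voter has a veto. With private values, one can take $\underline u$ to be the utility of the type with the lowest reservation policy, and (V) then holds. This gives the first part of the following corollary.

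\begin{cor}\label{cor:main}
\begin{enumerate}[(a)]
 \item Under unanimity with private values, the Coase conjecture holds in all equilibria.
 \item In the price model with a common lowest value, the Coase conjecture holds in all monotone equilibria under every voting rule.
\end{enumerate}
\end{cor}

The next result shows that these statements are not vacuous.

\begin{theo}\label{thm:exist}
An equilibrium exists for every $\delta$, prior and voting rule. In the price model with independent values and condition \textup{(S)}, a monotone equilibrium exists.
\end{theo}

With independent values, monotonicity is a consequence of single crossing once all types tremble at the same small rate, and this is how it is obtained in Appendix \ref{app:exist}. With correlated values, I do not prove that a monotone equilibrium exists. This qualification does not affect case (V).

\subsection{The quota and the ability to revise proposals}

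Theorem \ref{thm:main} answers two institutional questions in the price model with a common lowest value. First, the quota is irrelevant in the limit. The price falls to $L$ whether the agenda-setter needs one vote or all of them, even though $V^T_A$ depends on the quota. Second, the ability to revise a proposal is never valuable in the limit, and it is strictly harmful whenever $V_A^T>L$. In \citet{Evdokimov}, by contrast, both a higher quota and the ability to revise can benefit the agenda-setter.

\subsection{Simultaneous voting}

The roll call cannot be dispensed with. Simultaneous voting has trivial equilibria in which nobody is pivotal, but the failure of the conjecture does not depend on such indifference.

\begin{prop}\label{prop:sim}
In the price model, suppose that $q\ge2$ votes are needed and that votes are cast simultaneously and then published. For every $\delta$ and $\varepsilon>0$, there is an equilibrium with $V_A\ge V^T_A-\varepsilon$. In it, votes are monotone in values, and each prescribed vote is either the unique best reply or weakly dominant given continuation play.
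\end{prop}

A lone yes vote can be punished, so voters can strictly prefer to reject even a very good offer together. This lets them punish the agenda-setter for making concessions, which supplies the commitment she lacks. In a roll call, the first voters can lead the others to accept.

\subsection{Committees without a common skeptic}

If neither (V) nor (S) holds, one might expect the price to fall to the lowest possible value of the decisive voter. This is false, even when there is no private information.

\begin{prop}\label{prop:het}
In the price model, let three voters with known values $v_1<v_2<v_3$ vote by simple majority in the order $1,2,3$. For every $p^*\in(v_2,v_3)$ and all $\delta$ close enough to one, there is an equilibrium in which $p^*$ passes immediately.
\end{prop}

Voters 1 and 2 both dislike $p^*$, but voter 1 values delay more. He is willing to support a gamble between a higher price and a delay, which voter 3 then resolves. Voter 2 accepts $p^*$ in order to avoid that gamble. Under (S) all skeptics rank such gambles in the same way, and they cannot be played against each other.

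\section{Related literature and directions for future work}\label{sec:lit}

The model is an infinite-horizon version of the setter model of \citet{RR78,RR79}. The closest paper is \citet{Evdokimov}, which poses the question studied here. Theorem \ref{thm:main} does not contradict his results. His votes are simultaneous, his signals are redrawn and noisy in both states, and he lets the noise vanish before players become patient. I hold the prior fixed. \citet{AKK} show that a single voter with single-peaked preferences can be screened by proposals below his ideal point, which my assumptions exclude. \citet{HKL} study a seller who faces a group and can commit to a mechanism.

Results on the Coase conjecture in all equilibria have typically concerned one informed party. Besides \citet{FLT} and \citet{GSW}, they include \citet{Strulovici} on contract renegotiation and \citet{Whitmeyer} on a seller of many goods. \citet{AD} show that the gap $u_A(L)>0$ is needed. My Lemma \ref{lem:floor} adapts the price floor of \citet{FLT}. \citet{Whitmeyer} also combines such a floor with imitation and the posterior probability of the lowest type, and also uses messages to obtain existence. In his game every response other than rejection shrinks the inventory, which permits an induction. Nothing shrinks after a failed roll call, and Lemma \ref{lem:vote} is what replaces that induction.

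The idea that moving one at a time restricts equilibrium payoffs appears in \citet{LM} for pure coordination games. \citet{AH86,AH03} study martingales in which some coordinates are frozen at each step, as the loss of the voter who is called is here. \citet{DP} find that simultaneous and sequential voting have much in common in a single election. Theorem \ref{thm:main} and Proposition \ref{prop:sim} show that they differ sharply when the proposal can be revised. Propositions \ref{prop:sim} and \ref{prop:het} use history-dependent punishments in the tradition of \citet{BF}.

Several questions remain. The constant in Theorem \ref{thm:main} is large and depends on the prior and the number of types, so the theorem is silent about a continuum of types and about committees that grow as players become patient. It also does not cover signals that leave the skeptic's own value uncertain. Finally, I do not know whether some order of voting restores the conjecture for majority committees without a common skeptic.

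\appendix

\section{Preliminaries}\label{app:prelim}

Fix $\delta$ and an equilibrium. Public histories, or \emph{nodes}, are of four kinds: \emph{proposal nodes} at the start of a period, \emph{voting nodes}, \emph{passage nodes}, and \emph{failure nodes} at the end of an unsuccessful roll call. A failure node and the next proposal node carry the same beliefs.

Multiplying the utility of a type by a positive constant changes no incentive. So normalize $u_A(L)=1$, and scale up the utilities of all types that are not skeptics until $u_i'\le\underline u'$ everywhere. Let $c=-\underline u$. There is then a constant $B\ge1$ such that, for all $i$, $\theta$ and $p\ge L$,
\begin{equation}\label{eq:B}
\begin{gathered}
 c(p)\le u_i(L,\theta)-u_i(p,\theta)\le Bc(p),\qquad u_i(L,\theta)\le B,\\
 u_A(p)\le1+Bc(p),\qquad p-L\le Bc(p).
\end{gathered}
\end{equation}
Let $\rho=(\max\mu^0/\min\mu^0)^2$. The form of beliefs implies that at every node
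\begin{equation}\label{eq:rho}
 \mu_h(\theta_{-i}\mid\theta_i)\le\rho\,\mu_h(\theta_{-i}\mid\theta_i')\qquad\text{for all }i,\theta_i,\theta_i',\theta_{-i}.
\end{equation}

\begin{lem}\label{lem:floor}
At every proposal node, the proposal is at least $L$ almost surely, and the agenda-setter's continuation payoff is at least $1$.
\end{lem}
\begin{proof}
Let $b$ be the smaller of $L$ and the infimum of the supports of the proposal distributions over all proposal nodes. After a failure, voter $i$ obtains at most $\delta u_i(b,\theta)$ at the profile $\theta$. Call $p$ \emph{attractive} if $u_i(p,\theta)>\delta u_i(b,\theta)$ for all $i$ and $\theta$.

Let an attractive $p$ be pending, and suppose that the voters who have voted yes, together with those not yet called, form a winning coalition. I claim that $p$ passes with probability one whenever each voter $j$ not yet called has a type in the support of $\xi_j$. Use backward induction along the roll call. Each type of the voter $m$ who is called assigns positive probability exactly to the profiles $\theta_{-m}$ in the product of the supports of the $\xi_j$, $j\neq m$, and his vote does not change these vectors. If he votes yes, the induction hypothesis gives passage at each such profile. If he votes no, he gets the same payoff when $p$ passes and strictly less when it fails. So he votes no only if passage remains certain. This proves the claim. In particular, an attractive proposal yields the agenda-setter exactly $u_A(p)$.

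If $b<L$, then $u_i(b,\theta)>0$ for all $i$ and $\theta$, so there is $b'\in(b,L)$ such that every $p<b'$ is attractive. No such $p$ is optimal, since a slightly higher one also passes. All supports then lie in $[b',\bar p]$, a contradiction. Hence $b=L$. Every $p<L$ is then attractive, so her payoff is at least $u_A(L)=1$.
\end{proof}

From now on, consider only nodes at which the current proposal, if one has been made, is at least $L$. At a node $h$, measure $T$ from the current period. Let $\kappa=1-\delta$ and define
\[
 D=1-\delta^T,\qquad X=\delta^Tc(p_T)+\kappa,\qquad
 \lambda_i=u_i(L,\theta)-\delta^Tu_i(p_T,\theta)+\kappa.
\]
These are the delay, the excess policy, and the loss of voter $i$. Each type minimizes his expected loss. Since $\lambda_i=u_i(L,\theta)D+\delta^T[u_i(L,\theta)-u_i(p_T,\theta)]+\kappa$, Lemma \ref{lem:floor} and \eqref{eq:B} give
\begin{equation}\label{eq:loss}
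 \kappa\le X\le\lambda_i\le B(D+X)
\end{equation}
almost surely, whatever the voters do. For a skeptic, $\lambda_i=X$.

Let $d(h)$, $e(h)$ and $w_i(h)$ be the expectations of $D$, $X$ and $\lambda_i$ under the public belief and equilibrium play from $h$. Let $W_i(\theta_i,h)$ be the expected loss of type $\theta_i$ under his own belief. It is defined even when this type has probability zero.

\begin{lem}\label{lem:cone}
Let $K=\rho B(B+1)$. At every node,
\[
 d\le Be,\qquad e\le w_i\le Ke,\qquad 0\le W_i(\theta_i,\cdot)\le Ke\quad\text{for all }i,\theta_i.
\]
\end{lem}
\begin{proof}
A roll call ends either in passage or in a proposal node one period later. By Lemma \ref{lem:floor}, the agenda-setter's continuation payoff is therefore at least $\delta$ at every node. By \eqref{eq:B}, it is at most $1-d+B(e-\kappa)$. Hence $d\le\kappa+B(e-\kappa)\le Be$.

Type $\theta_i$ can follow the continuation strategy of any $\theta_i'$. By \eqref{eq:rho} and \eqref{eq:loss}, this gives $W_i(\theta_i,h)\le\rho B\,\E[D+X\mid\theta_i',h]$. Averaging over $\theta_i'$ under $\mu_h$ yields $W_i(\theta_i,h)\le\rho B(d+e)\le Ke$. The remaining bounds follow from \eqref{eq:loss} and $w_i=\sum_{\theta_i}\mu_h(\theta_i)W_i(\theta_i,h)$.
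\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

The two cases are treated together. In case (S), let $y_i(h)=W_i(\lt_i,h)$ be the loss of the skeptic. In case (V), let $y_i(h)=0$. All constants below, including those in $O(\cdot)$, depend only on $B$, $\rho$, $N$ and $|\Theta|$. Write $|\cdot|$ for the Euclidean norm and $z_+=\max\{z,0\}$.

\subsection{The potential}

For $e>0$ and $y,w\in\mathbb R^N$, put $\eta=y/e$ and $\omega=w/e$. With $J=2K+2$, define
\begin{gather*}
 R_0=\sum_{i\in\N}\Big[(1-\eta_i)^2+\big(J(1-\eta_i)-\omega_i\big)_+^3\Big],\qquad R_j=R_0+\eta_j-1\quad(j\in\N),\\
 R=\max_{0\le j\le N}R_j,\qquad \Psi(e,y,w)=e\cdot\exp\big(\exp(32R)-1\big).
\end{gather*}
Each $R_j$ is convex and twice continuously differentiable in $(\eta,\omega)$, and $R\ge0$. Composing with an exponential to gain convexity is a standard device. Let $\mathcal K=[0,\rho K]^N\times[1,K]^N$. By Lemma \ref{lem:cone}, $(\eta,\omega)\in\mathcal K$ at every node.

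\begin{lem}\label{lem:psi}
\begin{enumerate}[(a)]
 \item $\Psi$ is convex, and it is nonincreasing in each $w_i$.
 \item $\Psi\ge e$, and $\Psi\ge y_i$ for each $i$.
 \item There is a constant $K_1$ such that $\Psi\le K_1e$ whenever $(\eta,\omega)\in\mathcal K$.
 \item In case \textup{(S)}, $\Psi=e$ at every passage node.
\end{enumerate}
\end{lem}
\begin{proof}
(a) $\Psi$ is the perspective $e\,f(y/e,w/e)$ of a convex function $f$ that is nonincreasing in $\omega$. (b) We have $\exp(32R)-1\ge R\ge\max\{0,\eta_i-1\}$ and $\exp(\eta_i-1)\ge\eta_i$. (c) $\mathcal K$ is compact. (d) At passage, $y_i=e=c(p)+\kappa$ for every $i$. So $\eta_i=1$ and $R=0$.
\end{proof}

For a belief $\mu$, write $\ell=\mu(\lt)$. The potential is
\[
 \Phi=\Psi(e,y,w)\,\Gamma(\mu),\qquad\text{where}\quad\Gamma(\mu)=\ell^{\,C_1}\exp\big(C_2|\mu|^2\big).
\]
The constants $C_1$ and $C_2$ are chosen in the next lemma, which is the core of the proof.

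\begin{lem}\label{lem:vote}
There are constants $C_2>0$ and $C_1\ge4C_2$ such that, at every voting node $h$,
\[
 \Phi(h)\le\max\{\Phi(h'):h'\text{ follows a vote that has positive probability under }\mu_h\}.
\]
\end{lem}
\begin{proof}
Assume $\ell(h)>0$, since otherwise $\Phi(h)=0$. If only one vote has positive probability, then $(e,y,w,\mu)$ is the same at $h$ and at that successor. So let the voter $m$ who is called vote yes with probability $\pi\in(0,1)$. Let $h^0$ and $h^1$ be the nodes after no and yes.

\medskip\noindent\emph{Step 1: interpolation.}
For $s\in[0,1]$, let $e(s)$, $w(s)$ and $\mu(s)$ be the affine interpolations between their values at $h^0$ and $h^1$. Let $y_m(s)=y_m(h)$. For $i\ne m$, let $\ell_i(s)$ be the probability of $\theta_i=\lt_i$ under $\mu(s)$, and define $y_i(s)$ by
\[
 \ell_i(s)y_i(s)=(1-s)\,\ell_i(0)\,y_i(h^0)+s\,\ell_i(1)\,y_i(h^1).
\]
Primes denote derivatives in $s$. Put $a=e'/e$ and $\beta=\|\mu'\|_1$.

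The vote does not change the distribution of $\theta_{-m}$ given $\theta_m$. So $\ell_i(s)=\sum_{\theta_m}\mu(s)(\theta_m)\,\mu_h(\lt_i\mid\theta_m)$. By \eqref{eq:rho}, the conditional probabilities in this sum are positive and within a factor $\rho$ of one another. Hence
\begin{equation}\label{eq:elli}
 \ell_i>0,\qquad \rho^{-1}\le\ell_i(0)/\ell_i(1)\le\rho,\qquad |\ell_i'|\le\rho\beta\ell_i.
\end{equation}

Let $\Phi(s)$ be the potential evaluated at the interpolated variables. It is continuous on $[0,1]$ and positive on $(0,1)$. By Bayes' rule, $\Phi(\pi)=\Phi(h)$. Moreover $\Phi(k)=\Phi(h^k)$ for $k=0,1$. Indeed, if $\lt_m$ casts vote $k$ with positive probability, then $y_m(h^k)=y_m(h)$ by optimality, and otherwise $\ell=0$ and both sides vanish. It remains to show that $\Phi(s)$ attains its maximum at an endpoint.

If $\mu'=0$, all the variables are affine and $\Gamma$ is constant, so this follows from Lemma \ref{lem:psi}(a). Assume from now on that $\mu'\neq0$.

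\medskip\noindent\emph{Step 2: the incentives of voter $m$.}
Optimality gives $W_m(\theta_m,h)\le W_m(\theta_m,h^k)$ for both $k$, with equality if $\theta_m$ casts vote $k$ with positive probability. The inequality and Lemma \ref{lem:cone} give $W_m(\theta_m,h)\le Ke(s)$ for all $s$. The equality gives
\[
 w_m(s)=\sum_{\theta_m}\mu(s)(\theta_m)\,W_m(\theta_m,h)
\]
at both endpoints, and hence for all $s$. Therefore
\begin{equation}\label{eq:frozen}
 y_m'=0,\qquad |w_m'|\le K\beta e.
\end{equation}
These bounds, together with \eqref{eq:elli} and Lemma \ref{lem:cone}, also show that $\zeta(s):=(\eta(s),\omega(s))$ lies in $\mathcal K$ for all $s$.

All the $R_j$ have the same Hessian. Its quadratic form in the direction $\zeta'$ is
\[
 Q=\sum_{i\in\N}\Big[2(\eta_i')^2+6\big(J(1-\eta_i)-\omega_i\big)_+\,(J\eta_i'+\omega_i')^2\Big].
\]
By \eqref{eq:frozen}, $\eta_m'=-a\eta_m$. So if $\eta_m\ge1/2$, then $Q\ge a^2/2$. If $\eta_m<1/2$, then $J(1-\eta_m)-\omega_m\ge1$, and
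\[
 J\eta_m'+\omega_m'=-a(J\eta_m+\omega_m)+w_m'/e,\qquad J\eta_m+\omega_m\ge1.
\]
Using $(x+z)^2\ge x^2/2-z^2$, we get $Q\ge3a^2-6K^2\beta^2$. In both cases,
\begin{equation}\label{eq:Q}
 Q\ge a^2/2-6K^2\beta^2,\qquad\text{and so}\qquad a^2+|\eta'|^2\le3Q+12K^2\beta^2.
\end{equation}

\medskip\noindent\emph{Step 3: the curvature of $R_j$.}
Since $e$ and $w$ are affine,
\[
 \omega_i''=-2a\omega_i',\qquad \eta_i''=-2a\eta_i'+y_i''/e.
\]
Here $y_m''=0$. For $i\neq m$, the product $\ell_iy_i$ is affine, so $y_i''=-2y_i'\ell_i'/\ell_i$. Since $y_i'/e=\eta_i'+a\eta_i$, \eqref{eq:elli} gives $|y_i''|/e=O\big(\beta(|a|+|\eta'|)\big)$. The gradient of $R_j$ is bounded on $\mathcal K$. Thus
\[
 R_j''\ge Q-2aR_j'-O\big(\beta(|a|+|\eta'|)\big).
\]
By the second part of \eqref{eq:Q} and the inequality of arithmetic and geometric means, the last term is at most $Q/2+O(\beta^2)$. By the first part of \eqref{eq:Q},
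\begin{equation}\label{eq:R}
 R_j''\ge a^2/4-2aR_j'-O(\beta^2).
\end{equation}

\medskip\noindent\emph{Step 4: the curvature of $\log\Psi$.}
Suppose that $\Phi(s)$ attains its maximum at $s^*\in(0,1)$. Choose $j$ with $R_j=R$ at $s^*$, and define
\[
 \psi=\log e+\exp(32R_j)-1,\qquad \varphi=\psi+C_2|\mu|^2+C_1\log\ell.
\]
Then $\varphi\le\log\Phi$, with equality at $s^*$. So $\varphi'=0$ and $\varphi''\le0$ at $s^*$. All derivatives below are taken at this point.

Let $G=32\exp(32R_j)$. Since $R_j=R\ge0$ and $\zeta\in\mathcal K$, we have $32\le G\le\bar G$ for a constant $\bar G$. Now $\psi'=a+GR_j'$. Using \eqref{eq:R} and $2|aR_j'|\le a^2/8+8(R_j')^2$,
\begin{align*}
 \psi''&=-a^2+G\big(R_j''+32(R_j')^2\big)\\
 &\ge-a^2+G\big(a^2/8+24(R_j')^2\big)-O(\beta^2)\\
 &\ge3a^2+24G(R_j')^2-O(\beta^2).
\end{align*}
Also $(\psi')^2\le2a^2+2G^2(R_j')^2\le\bar G\big(3a^2+24G(R_j')^2\big)$ and $\beta^2\le|\Theta||\mu'|^2$. So there is a constant $K_2>0$, which does not depend on $C_1$ or $C_2$, such that
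\begin{equation}\label{eq:psi}
 \psi''\ge(\psi')^2/\bar G-K_2|\mu'|^2.
\end{equation}

\medskip\noindent\emph{Step 5: the choice of constants.}
Set $C_2=K_2$ and $C_1=\max\{2\bar G,16C_2\}$. The condition $\varphi'=0$ reads $C_1\ell'/\ell=-\psi'-2C_2\,\mu\cdot\mu'$. Since $|\mu|\le1$,
\[
 C_1(\ell'/\ell)^2\le\frac{2(\psi')^2+8C_2^2|\mu'|^2}{C_1}\le\frac{(\psi')^2}{\bar G}+\frac{C_2}{2}|\mu'|^2.
\]
Combining this with \eqref{eq:psi},
\[
 \varphi''=\psi''+2C_2|\mu'|^2-C_1(\ell'/\ell)^2\ge\frac{C_2}{2}|\mu'|^2>0,
\]
a contradiction.
\end{proof}

\subsection{Decisive votes}

\begin{lem}\label{lem:decisive}
Suppose that \textup{(S)} holds and the equilibrium is monotone. Let $h$ be a voting node at which a yes has positive probability and passes the proposal. Then its successors after yes and no satisfy $\Phi(h^1)\le\Phi(h^0)$.
\end{lem}
\begin{proof}
Assume $\ell(h^1)>0$, since otherwise $\Phi(h^1)=0$. Then the skeptical type of the voter $m$ who is called votes yes with positive probability. By his optimality and parts (d) and (b) of Lemma \ref{lem:psi},
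\[
 \Psi(h^1)=e(h^1)=y_m(h^1)\le y_m(h^0)\le\Psi(h^0).
\]

It remains to compare $\Gamma$. By \eqref{eq:mono}, $\ell(h^0)>0$ and $\mu_{h^0}/\ell(h^0)\le\mu_h/\ell(h)$ coordinatewise. The belief $\mu_h$ is a convex combination of $\mu_{h^0}$ and $\mu_{h^1}$ with positive weight on the latter. So $\mu_h/\ell(h)\le\mu_{h^1}/\ell(h^1)$ as well. Thus $\mu_{h^1}\ge r\mu_{h^0}$, where $r=\ell(h^1)/\ell(h^0)$. It follows that $r\le1$ and $\|\mu_{h^1}-\mu_{h^0}\|_1\le2(1-r)\le-2\log r$. Hence $|\mu_{h^1}|^2-|\mu_{h^0}|^2\le-4\log r$, and
\[
 \log\Gamma(\mu_{h^1})-\log\Gamma(\mu_{h^0})\le(C_1-4C_2)\log r\le0.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

Let $\Phi^*$ be the supremum of $\Phi$ over all proposal nodes, on and off the equilibrium path. It is finite by Lemma \ref{lem:psi}(c). Let $K_3=K_1\exp(C_2)$, so that $\Phi\le K_3e$ at every node. I claim that
\begin{equation}\label{eq:sup}
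 \Phi^*\le K_3\kappa.
\end{equation}
Suppose not, and let $\bar\Phi=\delta\Phi^*+(1-\delta)K_3\kappa$. Then $K_3\kappa<\bar\Phi<\Phi^*$.

\medskip\noindent\emph{Failure nodes.} Let $h$ be a failure node and $h'$ the next proposal node. The definitions of $X$ and $\lambda_i$ give
\[
 (e,y,w)(h)=\delta\,(e,y,w)(h')+(1-\delta)(\kappa,\hat y,\hat w).
\]
Here $\hat y_i=\kappa$ in case (S), $\hat y_i=0$ in case (V), and $\hat w_i=\kappa+\E_{\mu_h}[u_i(L,\theta)]\ge\kappa$. Lowering each $\hat w_i$ to $\kappa$ and using Lemma \ref{lem:psi}(a) and (c), we obtain $\Psi(h)\le\delta\Psi(h')+(1-\delta)K_1\kappa$. The belief is the same at both nodes, so $\Phi(h)\le\bar\Phi$.

\medskip\noindent\emph{Roll calls in case \textup{(V)}.} Fix the first voting node of a roll call on some $p\ge L$. By repeated use of Lemma \ref{lem:vote}, its potential is at most that of some failure or passage node reached from it with positive probability. Failure nodes have $\Phi\le\bar\Phi$, and passage nodes with $\ell=0$ have $\Phi=0$.

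Suppose that a passage node with $\ell>0$ is reached. Then the skeptic who has a veto assigns positive probability to the passage of $p$. He can secure zero by always voting no, and by Lemma \ref{lem:floor} no later proposal gives him more than zero. So $p=L$. At that node $e=\kappa$, and hence $\Phi\le K_3\kappa<\bar\Phi$.

\medskip\noindent\emph{Roll calls in case \textup{(S)}.} Backward induction along the roll call shows that $\Phi\le\bar\Phi$ at every voting node, on or off the path. A successor that is a voting node or a failure node satisfies the bound, and the successor after a no is always of this kind. A passage node that follows with positive probability then satisfies the bound by Lemma \ref{lem:decisive}. Lemma \ref{lem:vote} completes the induction step.

\medskip\noindent\emph{Proposal nodes.} In both cases $\Phi\le\bar\Phi$ at the start of every roll call on a proposal $p\ge L$. At a proposal node, $(e,y,w)$ is the average of its values at such nodes, by Lemma \ref{lem:floor}, and the belief is the same. Jensen's inequality gives $\Phi\le\bar\Phi$ at every proposal node. Thus $\Phi^*\le\bar\Phi<\Phi^*$, a contradiction. This proves \eqref{eq:sup}.

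\medskip
Since $\Phi\ge e\,\ell^{C_1}$, at the initial node
\[
 e\le K_3\,\mu^0(\lt)^{-C_1}(1-\delta).
\]
By Lemmas \ref{lem:floor} and \ref{lem:cone} and by \eqref{eq:B}, we have $1\le V_A\le1+Be$, $d\le Be$, and $\E[\delta^T|p_T-L|]\le Be$, while the expected loss of every type is at most $Ke$. Undoing the normalizations gives the theorem. \qed

\section{Proof of Theorem \ref{thm:exist}}\label{app:exist}

The proof takes limits of finite games. Messages play the role that public randomization plays in \citet{HRR}. I use the following case of the Kuratowski--Ryll-Nardzewski theorem: a correspondence between compact metric spaces with nonempty values and a closed graph has a Borel selection.

\medskip\noindent\emph{Step 1: finite games.}
For $n\ge2$, let $\mathcal G_n$ be the game that has no messages, ends in disagreement after $n$ periods, restricts proposals to a finite $1/n$-net of $[\underline p,\bar p]$, and requires each type to cast each vote with probability at least $1/n$. Bayes' rule defines $\xi$ at every node as a continuous function of the voting strategies alone. Apply Kakutani's theorem with one agent for each node and type. This gives a profile in which every agent maximizes his conditional expected payoff subject to the constraint. Fix such a profile for each $n$.

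In the price model with independent values, this profile satisfies \eqref{eq:mono}. To see this, take a node at which a yes passes $p$. A voter with value $v$ gets $v-p$ from yes. His payoff from no is the maximum of $\E[\delta^T(v-p_T)]$ over his constrained continuation strategies. By independence, each such strategy gives an affine function of $v$. Its slope is at most $1-(1-\delta)n^{-N}$, because the roll call fails if all later voters vote no. So the gain from voting yes is strictly increasing in $v$, and the lowest type is the most likely to vote no.

\medskip\noindent\emph{Step 2: limit states.}
The \emph{state} of a proposal node is $(\xi,U)$, where $U$ lists the continuation payoffs of the agenda-setter and of all types. The state of a voting node also records the pending proposal and the votes cast on it. States lie in a compact metric space. Let $Z$ be the set of limits of states along sequences of nodes, taken from the games $\mathcal G_n$, for which the number of remaining periods tends to infinity. Then $Z$ is compact and contains a proposal state with uniform $\xi$.

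By full support, all beliefs are continuous in $\xi$. Passing to subsequences therefore gives the following two properties.
\begin{enumerate}[(i)]
 \item For each voting state in $Z$, there are voting probabilities for the types of the voter $m$ who is called, and a successor for each vote. A successor is a voting state in $Z$, a proposal state in $Z$ reached one period later, or passage, as the rule dictates. Only $\xi_m$ changes, and its value $\xi_m^k$ after vote $k$ satisfies
 \[
 \xi_m(\theta_m)\sigma_m(k\mid\theta_m)=\xi_m^k(\theta_m)\sum_{\theta_m'}\xi_m(\theta_m')\sigma_m(k\mid\theta_m').
 \]
 Each entry of $U$ is the expectation of the successors' payoffs under the relevant belief, and each type of $m$ casts only optimal votes. In the price model with independent values, \eqref{eq:mono} holds as well.
 \item For each proposal state $(\xi,U)\in Z$, call a state in $Z$ \emph{admissible} if it begins a roll call, has likelihoods $\xi$, and gives the agenda-setter at most $U_A$. For every $p$ there is an admissible state with proposal $p$. There is also a probability measure on admissible states whose mean payoff vector is $U$.
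\end{enumerate}
For the first part of (ii), take proposals in the nets that converge to $p$. For the second, take a weak limit of the distributions over states induced by the agenda-setter's strategies. Each point in the support of this limit is a limit of points in the approximating supports, so it is admissible.

\medskip\noindent\emph{Step 3: the equilibrium.}
The conditions in (i) and (ii) are closed, so the objects there can be chosen as Borel functions of the state and of $p$. Encode states as messages by a Borel injection into $[0,1]$. Start from a proposal state with uniform $\xi$. At a voting state, play as in (i). At a proposal state, the agenda-setter draws a state from the measure in (ii), makes its proposal, and announces it as her message. If a proposal $p$ comes with a message that names an admissible state with proposal $p$, play moves to that state. Otherwise it moves to the admissible state selected for $p$.

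Payoffs are bounded and $\delta<1$, so iterating the payoff equations shows that $U$ is the true vector of continuation payoffs at every state. Beliefs have the required form. By (i) and (ii), no player gains from a one-shot deviation. Each player's belief about the others obeys Bayes' rule whatever his own actions, so the one-shot deviation principle applies. The profile is therefore an equilibrium, and it is monotone in the case claimed. \qed

\section{Proofs of Propositions \ref{prop:sim} and \ref{prop:het}}

\begin{proof}[Proof of Proposition \ref{prop:sim}]
Define phases $k=0,1,\dots$, in each of which the agenda-setter proposes $0$.
\begin{itemize}
 \item In phase $k\ge1$, all voters reject every proposal. The next phase is $k-1$, unless exactly one voter votes yes, in which case it is $k$.
 \item In phase $0$, all voters accept the proposal $0$, and a failure leads to phase $0$ again. All voters reject any $p>0$. The next phase is then $0$, unless exactly one voter votes yes, in which case it is $1$.
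\end{itemize}
In phase $k$, a voter with value $v$ obtains $\delta^kv$, and the agenda-setter obtains zero whatever she does. Since $q\ge2$, a lone yes cannot pass a proposal and costs the voter one period of delay. So every prescribed no is the unique best reply. Accepting $0$ in phase $0$ is weakly dominant.

Let $\hat p$ attain $V^T_A$. Choose $p^*\in(0,\hat p)$ with $\hat p-p^*<\varepsilon$, and then $n$ with $\hat p(1-\delta^{n+1})>p^*$. In the first period, the agenda-setter proposes $p^*$. Any failure leads to phase $n$, and any other first proposal is treated as in phase $0$. A voter votes for $p^*$ if and only if $v-p^*\ge\delta^{n+1}v$, which is weakly dominant. Every type with $v\ge\hat p$ votes yes. The agenda-setter thus obtains at least $p^*\Pr(v_{(q)}\ge\hat p)\ge V^T_A-\varepsilon$, and she obtains zero if she deviates. No voter's incentives depend on beliefs, which can follow Bayes' rule and stay unchanged after unexpected votes.
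\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:het}]
Choose $\alpha\in(0,1)$ with
\[
 \frac{v_3-p^*}{v_3-v_1}<1-\alpha<\frac{v_3-p^*}{v_3-v_2}.
\]
Choose integers $n=n(\delta)\ge1$ such that $\gamma=\delta^n$ converges, as $\delta\to1$, to a point of $(v_2/p^*,1)$. Let $p'=v_3-\gamma(v_3-p^*)\in(p^*,v_3)$. Consider the gamble in which $p'$ passes now with probability $\alpha$, and otherwise $p^*$ passes $n$ periods later. Its value $U_i$ to voter $i$ satisfies
\[
 U_i-(v_i-p^*)=(1-\gamma)\big[(1-\alpha)(v_3-v_i)-(v_3-p^*)\big].
\]
The limit of this expression is positive for $i=1$ and negative for $i=2$. So for $\delta$ near one,
\begin{equation}\label{eq:gamble}
 U_1>\delta(v_1-p^*),\qquad \delta U_2<v_2-p^*,\qquad \gamma p^*>v_2.
\end{equation}
Since $v_2-p^*<0$, the second inequality also gives $U_2<\delta(v_2-p^*)$. Play starts in phase I.

\emph{Phase I.} The proposal is $p^*$. Voter 1 votes no, and voters 2 and 3 always vote yes. A failure leads to phase II if voters 1 and 2 both voted no, and to phase I otherwise. Voter 3 prefers $p^*$ now to $p^*$ later. After a no from voter 1, voter 2 prefers passage to phase II by \eqref{eq:gamble}. No other vote affects the outcome.

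\emph{Phase II.} The proposal is $p'$. Voter 1 votes yes, and voter 2 always votes no. If both vote no, phase I follows. If exactly one of them votes yes, voter 3 votes yes with probability $\alpha$, and his no leads to $n-1$ waiting periods followed by phase I. Voter 3 is indifferent by the choice of $p'$. After a yes from voter 1, voter 2 prefers the gamble to $p'$ for sure. After a no from voter 1, he prefers phase I to the gamble, since $U_2<\delta(v_2-p^*)$. Voter 1 prefers the gamble to phase I by \eqref{eq:gamble}.

\emph{Waiting periods.} The proposal is $\bar p$, everyone votes no, and the continuation does not depend on the votes. This is optimal because $v_i-\bar p\le\delta^k(v_i-p^*)$ for all $i$ and $k\ge1$.

\emph{Deviations by the agenda-setter.} Any other proposal starts the following stationary play, which also governs the vote on that proposal. She proposes $v_2$, and voter $i$ votes for $p$ if and only if $v_i-p\ge\delta(v_i-v_2)$. These votes are optimal, and $p$ passes if and only if $p\le v_2$. So this play is an equilibrium, and a deviation yields her at most $v_2$. In every other phase she obtains at least $\gamma p^*>v_2$. No player has a profitable one-shot deviation.
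\end{proof}

\end{document}
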